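\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\torus{{\mathbb T}}
\def\integers{{\mathbb Z}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\def\symdif{\,\Delta\,}
\def\scriptb{{\mathcal B}}
\def\scriptd{{\mathcal D}}
\def\scriptl{{\mathcal L}}
\def\astar{{A^\star}}
\def\bstar{{B^\star}}
\def\cstar{{C^\star}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Riesz-Sobolev stability]
{A short proof of Riesz-Sobolev stability \\ for compact connected Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
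The stability theorem of Christ and Iliopoulou for the Riesz-Sobolev
inequality on compact connected Abelian groups is given a short,
self-contained proof, with the optimal exponent and with explicit
polynomial constants. No inverse theorem for sumsets is used.
A concavity property leads to a set of measure one half,
for which the required homomorphism is supplied by Parseval's identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{section:intro}

Let $\mu$ be the Haar probability measure of a compact connected
Abelian group $G$, and let $m$ be that of $\torus=\reals/\integers$.
For measurable $A\subset G$, write $\astar$ for the closed arc of $\torus$
with center $0$ and length $\mu(A)$.
The Riesz-Sobolev inequality for $G$, as formulated by Christ and
Iliopoulou \cite{CI}, is
\begin{equation} \label{ineq:RS}
\int_C \one_A*\one_B\,d\mu \le \int_{\cstar} \one_{\astar}*\one_{\bstar}\,dm.
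\end{equation}
Their main theorem describes the triples for which the two sides nearly agree.
Our purpose is to prove that theorem simply.
Two definitions from \cite{CI} enter into its statement.
We write $\norm{\theta}$ for the distance from $\theta\in\torus$ to $0$,
and homomorphisms are understood to be continuous.

\begin{definition}
Given a homomorphism $\phi:G\to\torus$, the rank one Bohr set
with center $\theta\in\torus$ and radius $r\in[0,\tfrac12]$ is
\[ \scriptb(\phi,r,\theta) = \{x\in G: \norm{\phi(x)-\theta}\le r\}. \]
Such sets are called parallel when they share the same $\phi$.
Three of them, with centers $\theta_1,\theta_2,\theta_3$, are
compatibly centered when $\theta_1+\theta_2=\theta_3$.
\end{definition}

\begin{definition}
Let $\eta>0$, and let $A,B,C\subset G$ have measures $a,b,c\in(0,1)$.
The triple $(A,B,C)$ is $\eta$--strictly admissible when
\[ \min(a+b-c,\ b+c-a,\ c+a-b)\ge \eta\max(a,b,c), \]
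and is $\eta$--bounded when $a+b+c\le 2-\eta$ and $\min(a,b,c)\ge\eta$.
\end{definition}

\begin{theorem}[Stability] \label{thm:stability}
Let $G$ be a compact connected Abelian group, let $\eta>0$, and let
$(A,B,C)$ be a triple of measurable subsets of $G$ that is
$\eta$--strictly admissible and $\eta$--bounded.
Suppose that $0\le\delta\le 10^{-11}\eta^{12}$ and
\[ \int_C \one_A*\one_B\,d\mu \ge \int_\cstar \one_\astar*\one_\bstar\,dm-\delta. \]
Then some compatibly centered triple $(\scriptb_A,\scriptb_B,\scriptb_C)$
of parallel rank one Bohr sets satisfies
\[ \max\big(\mu(A\symdif\scriptb_A),\ \mu(B\symdif\scriptb_B),\
\mu(C\symdif\scriptb_C)\big) \le 10^6\,\eta^{-4}\,\delta^{1/2}. \]
\end{theorem}

This is \cite[Theorem~1.4]{CI}, where the threshold for $\delta$ and the
coefficient of $\delta^{1/2}$ are unspecified functions of $\eta$.
The exponent $\tfrac12$ cannot be increased; the example given for $\reals$
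in \cite{christRS} serves equally for $\torus$.
We have not tried to optimize the dependence on $\eta$.

The proof in \cite{CI} rests on the inverse theorem of Tao \cite{tao} and
Griesmer \cite{griesmer} for Kneser's sumset inequality \cite{kneser}.
Iterative reductions, followed by an argument of Christ \cite{christRS},
produce a set to which that theorem applies.
Information about this set is passed to the others by projection to $\torus$,
two-point symmetrization, and weak compactness.
The exponent $\tfrac12$ then comes from a perturbative expansion about the maximizers.
Jing and Tran \cite{jingtran} have since found another proof of the inverse
theorem for sumsets, with sharp exponent, and have extended it to nonabelian groups.
Their theorem can be substituted for that of Tao and Griesmer,
but the substitution leaves the other steps in place.

The proof below needs neither an inverse theorem for sumsets, nor symmetrization,
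nor a perturbative expansion. It is organized around the quantity
\begin{equation} \label{eq:ddefn}
d_E(g) = \tfrac12\,\mu\big(E\symdif(E+g)\big) = \mu(E)-\one_E*\one_{-E}(g),
\end{equation}
which is also central in \cite{jingtran}. We think of $g$ as an almost period
of $E$ when $d_E(g)$ is small. There are four observations.
\begin{enumerate}
\item
When one set is held fixed, the least possible defect is a separately concave
function of the two remaining parameters. Hence a set that belongs to one
nearly extremal pair belongs to nearly extremal pairs of every admissible size.
In particular, it has a partner $H$ of measure $\tfrac12$.
\item
By Parseval's identity, $\one_H$ has a Fourier coefficient of size nearly
$\tfrac14$ or more, at some $\phi\ne0$. This forces $d_H\le\tfrac74w$
on $\{\norm{\phi}\le w\}$, for some $w$ comparable to $\delta^{1/2}$.
\item
The members of a nearly extremal triple have the same almost periods,
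up to an additive error $O(\delta^{1/2})$ in \eqref{eq:ddefn}.
\item
If $d_E\le\tfrac74w$ on $\{\norm{\phi}\le w\}$, then $E$ is within $O(w)$ of the
preimage of a single arc, because a second arc would raise $\tfrac74$ to about $2$.
\end{enumerate}
The Fourier estimate in (2) is crude, and any constant less than $2$ would do
in (4). The optimal exponent results from using these crude bounds at the
scale $\delta^{1/2}$.

Everything needed is proved here, including \eqref{ineq:RS} in the relevant
range, but several ingredients are borrowed.
Concavity in one parameter is an idea of Ruzsa \cite{ruzsa}, and we follow
its adaptation to convolutions by Tao \cite[\S2]{tao}.
Resizing of nearly extremal pairs by submodularity occurs in both \cite{tao}
and \cite{CI}, and complementation in \cite{CI}.
The two defects, Lemma~\ref{lemma:superlevel}, and the fact that differences
of points of a superlevel set are almost periods come from \cite{christRS}.
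Locating almost periods by means of a large Fourier coefficient is a standard device;
compare the arguments of Schoen and of Green and Ruzsa that are used in \cite{tao}.
What we believe to be new is the reduction to measure $\tfrac12$ through concavity
in both parameters, together with the route (2)--(4) from there to the theorem.

\medskip \noindent
{\bf Organization of the paper.}\
The defects are introduced in \S\ref{section:defects}.
Observation (1) is established in \S\ref{section:concavity},
(3) in \S\ref{section:consequences},
(2) in \S\ref{section:half}, and (4) in \S\ref{section:bohr}.
They are combined in \S\ref{section:finish}.

\begin{notation}
All sets are measurable, and $a,b,c$ always denote the measures of $A,B,C$.
We assume that $G$ is Hausdorff and nontrivial, so that $\mu$ is nonatomic.
By connectedness, each nonzero homomorphism $\phi:G\to\torus$ is surjective,
and so carries $\mu$ to $m$.
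We write $\widehat f(\phi)=\int_G fe^{-2\pi i\phi}\,d\mu$ and $t_+=\max(t,0)$.
\end{notation}

\section{Defects and submodularity} \label{section:defects}

In this section we set up the functionals used in the proof, and record
their behavior under unions and intersections.

\begin{definition}
For $A,B,C\subset G$ and $\tau\in\reals$, put $\tau_C=\tfrac12(a+b-c)$ and
\begin{align*}
\scriptd(A,B,C) &= ab-\tau_C^2-\int_C \one_A*\one_B\,d\mu,
\\
\scriptd'(A,B,\tau) &= (a-\tau)(b-\tau)-\int_G (\one_A*\one_B-\tau)_+\,d\mu,
\\
\scriptl(A,B,C,\tau) &= (a-\tau)(b-\tau)-\int_C (\one_A*\one_B-\tau)\,d\mu.
\end{align*}
\end{definition}

These are related by
\begin{equation} \label{eq:relation}
\scriptd'(A,B,\tau)\le \scriptl(A,B,C,\tau) = \scriptd(A,B,C)+(\tau-\tau_C)^2,
\end{equation}
with equality when $C$ is the superlevel set
$S_{A,B}(\tau)=\{x:\one_A*\one_B(x)>\tau\}$.

\begin{definition}
The margin of $(a,b,\tau)$ is
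\begin{equation} \label{eq:margin}
\kappa(a,b,\tau) = \min(\tau,\ a-\tau,\ b-\tau,\ 1-a-b+\tau).
\end{equation}
The margin of a triple of sets is
\[ \kappa(A,B,C) = \kappa(a,b,\tau_C)
= \tfrac12\min(a+b-c,\ a+c-b,\ b+c-a,\ 2-a-b-c). \]
\end{definition}

The four numbers in \eqref{eq:margin} sum to $1$, so no margin exceeds $\tfrac14$.
The quantity $ab-\tau_C^2$ is a symmetric function of $a,b,c$. Consequently
the triples
\begin{equation} \label{eq:symmetry}
(A,B,C),\qquad (B,A,C),\qquad (A,-C,-B)
\end{equation}
have the same defect $\scriptd$, as well as the same margin.

Suppose that $\kappa(A,B,C)\ge0$, and let $\tau=\tau_C$.
The overlap $\one_\astar*\one_\bstar(\theta)$ of two arcs is the point of
$[(a+b-1)_+,\min(a,b)]$ nearest to $\tfrac12(a+b)-\norm{\theta}$. Equivalently,
\begin{equation} \label{eq:model}
\begin{gathered}
\one_\astar*\one_\bstar(\theta)-\tau
\ \text{ is the truncation of }\ \tfrac12c-\norm{\theta}
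\\
\text{to the interval }\ [-\min(\tau,1-a-b+\tau),\ \min(a-\tau,b-\tau)].
\end{gathered}
\end{equation}
Over $\cstar$, the graph of this function is a trapezoid with base
$c=(a-\tau)+(b-\tau)$ and area $(a-\tau)(b-\tau)$.
The right-hand side of \eqref{ineq:RS} therefore equals
$\tau c+(a-\tau)(b-\tau)=ab-\tau^2$. Thus for triples with nonnegative margin,
$\scriptd(A,B,C)$ is the difference between the two sides of \eqref{ineq:RS}.

\begin{lemma}[Submodularity] \label{lemma:submod}
Fix $g\in G$, and write $E^+=E\cup(E+g)$ and $E^-=E\cap(E+g)$, so that
$\mu(E^\pm)=\mu(E)\pm d_E(g)$.
For all $A,B,C\subset G$ and $\tau,\sigma\in\reals$,
\begin{multline} \label{eq:submod}
\scriptl(A^+,B,C^+,\tau-\sigma)+\scriptl(A^-,B,C^-,\tau+\sigma)
\\
\le 2\scriptl(A,B,C,\tau)+2\sigma\big(\sigma+d_A(g)-d_C(g)\big).
\end{multline}
In particular,
\begin{equation} \label{eq:submodprime}
\scriptd'(A^+,B,\tau)+\scriptd'(A^-,B,\tau)\le 2\scriptd'(A,B,\tau).
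\end{equation}
\end{lemma}

\begin{proof}
For all $x,z\in G$,
\[ \one_{A^+}(x)\one_{C^+}(z)+\one_{A^-}(x)\one_{C^-}(z)
\ge \one_A(x)\one_C(z)+\one_{A+g}(x)\one_{C+g}(z). \]
Multiplying by $\one_B(z-x)$ and integrating gives
\[ \int_{C^+}\one_{A^+}*\one_B\,d\mu+\int_{C^-}\one_{A^-}*\one_B\,d\mu
\ge 2\int_C\one_A*\one_B\,d\mu. \]
With $\alpha=d_A(g)$ and $\gamma=d_C(g)$, the remaining terms on the left
of \eqref{eq:submod} add up to
\begin{multline*}
\sum_\pm \big[(a\pm\alpha-\tau\pm\sigma)(b-\tau\pm\sigma)
+(\tau\mp\sigma)(c\pm\gamma)\big]
\\
= 2(a-\tau)(b-\tau)+2\tau c+2\sigma(\sigma+\alpha-\gamma).
\end{multline*}
This proves \eqref{eq:submod}. For \eqref{eq:submodprime}, take $\sigma=0$ and
$C=S_{A,B}(\tau)$, and use \eqref{eq:relation}.
\end{proof}

\section{A concavity principle} \label{section:concavity}

In this section $B$ is held fixed, while $A$ and $\tau$ vary.
The condition $\kappa(a,b,\tau)\ge0$ says precisely that the point
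$(r,q)=(\tau,a-\tau)$ lies in the rectangle $[0,b]\times[0,1-b]$,
and the margin is then its distance to the boundary. On this rectangle define
\[ h_B(r,q)=\inf\{\scriptd'(A,B,r): \mu(A)=r+q\}. \]

\begin{proposition}[Concavity] \label{prop:concave}
The function $h_B$ is nonnegative, and is concave in each variable separately.
\end{proposition}

\begin{proof}
Fix $r\in[0,b]$ and write $h(q)=h_B(r,q)$.
Replacing $A$ by $A'$ changes $\scriptd'(A,B,r)$ by at most $2\mu(A\symdif A')$.
Since $\mu$ is nonatomic, $h$ is continuous.

Let $0<q<1-b$ and $a=r+q$, so that $0<a<1$. For any $A$ of measure $a$,
the function $d_A$ is continuous, vanishes at $0$, and has mean $a(1-a)$.
As $G$ is connected, $d_A$ assumes every value in $[0,a(1-a)]$.
Applying \eqref{eq:submodprime} with $d_A(g)=\alpha$
and taking the infimum over $A$, we obtain
\[ h(q+\alpha)+h(q-\alpha)\le 2h(q)
\quad\text{for } 0\le\alpha\le\min\big(a(1-a),\,q,\,1-b-q\big). \]
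Hence $h$ is concave. For otherwise, after subtraction of an affine function,
$h$ would vanish at the ends of some interval and have a negative minimum inside it,
and the inequality would fail at the leftmost minimizer.

If $q=0$ then $\one_A*\one_B\le a=r$ everywhere, so $\scriptd'(A,B,r)=0$.
If $q=1-b$ then $\one_A*\one_B\ge a+b-1=r$ everywhere, so
$\scriptd'(A,B,r)=(a-r)(b-r)-(ab-r)=0$.
Thus $h$ vanishes at both endpoints, and is nonnegative.

Complementation interchanges the two variables.
Indeed, if $u=\one_A*\one_B$ then $\one_A*\one_{G\setminus B}=a-u$, and
$\int(r-u)_+\,d\mu=\int(u-r)_+\,d\mu+r-ab$. It follows that
\[ \scriptd'(A,G\setminus B,a-r) = r(1-a-b+r)-\int_G(r-u)_+\,d\mu
= \scriptd'(A,B,r). \]
So $h_B(r,q)=h_{G\setminus B}(q,r)$, which is concave in $r$ by what has been proved.
\end{proof}

By \eqref{eq:relation}, nonnegativity of $h_B$ means that
\begin{equation} \label{eq:positive}
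\scriptl(A,B,C,\tau)\ge0 \ \text{ for every $C\subset G$, whenever }
\kappa(a,b,\tau)\ge0.
\end{equation}
The case $\tau=\tau_C$ is \eqref{ineq:RS} for triples with nonnegative margin.
Concavity also allows all parameters other than $b$ to be changed in a single step.

\begin{corollary}[Replacement] \label{cor:replace}
Let $\rho,\sigma>0$. Suppose that $\kappa(a,b,\tau)\ge\rho$ and
$\scriptd'(A,B,\tau)\le\sigma^2$. Whenever $\kappa(a',b,\tau')\ge0$,
there exists $A'\subset G$ with
\[ \mu(A')=a' \quad\text{and}\quad \scriptd'(A',B,\tau')\le(\sigma/\rho)^2. \]
\end{corollary}

\begin{proof}
If $h$ is nonnegative and concave on $[0,\ell]$, and $\rho\le q\le\ell-\rho$,
then $h(q)\ge(\rho/\ell)h(q')$ for all $q'\in[0,\ell]$.
Using this once in each variable gives
\[ h_B(\tau',a'-\tau')\le b(1-b)\rho^{-2}\,h_B(\tau,a-\tau)<(\sigma/\rho)^2.
\qedhere \]
\end{proof}

\section{Two consequences of a small defect} \label{section:consequences}

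Both lemmas of this section are obtained by moving the level $\tau$ in
\eqref{eq:positive} by the square root of the defect.
The first determines the measure $a+b-2\tau_S$ of a superlevel set $S$.

\begin{lemma} \label{lemma:superlevel}
Suppose that $\kappa(a,b,\tau)\ge\sigma>0$ and $\scriptd'(A,B,\tau)\le\sigma^2$.
Then $S=S_{A,B}(\tau)$ satisfies
$\scriptd(A,B,S)\le\sigma^2$ and $|\tau_S-\tau|\le\sigma$.
\end{lemma}

\begin{proof}
Let $t=|\tau_S-\tau|$. The case of equality in \eqref{eq:relation} gives
$\scriptd(A,B,S)\le\sigma^2-t^2$.
Choose $\tau'=\tau\pm\sigma$ so that $|\tau'-\tau_S|=|\sigma-t|$.
Since $\kappa(a,b,\tau')\ge0$,
\[ 0\le\scriptl(A,B,S,\tau')\le\sigma^2-t^2+(\sigma-t)^2=2\sigma(\sigma-t).
\qedhere \]
\end{proof}

The second transfers almost periods from one set to another.
It is essential that $d_A(g)$ appears in the conclusion with coefficient $1$.

\begin{lemma}[Transfer] \label{lemma:transfer}
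Suppose that $\sigma>0$ and $\scriptd(A,B,C)\le\sigma^2$.
If $g\in G$ satisfies $d_A(g)+\sigma\le\kappa(A,B,C)$, then
\[ \max\big(d_B(g),d_C(g)\big)\le d_A(g)+2\sigma. \]
\end{lemma}

\begin{proof}
Apply \eqref{eq:submod} with $\tau=\tau_C$.
In passing from $(a,b,\tau)$ to $(a\pm d_A(g),b,\tau\mp\sigma)$, each of the
four numbers in \eqref{eq:margin} changes by at most $d_A(g)+\sigma$.
By \eqref{eq:positive}, both terms on the left of \eqref{eq:submod}
are therefore nonnegative. Hence
\[ 0\le 2\sigma^2+2\sigma\big(\sigma+d_A(g)-d_C(g)\big), \]
which is the bound for $d_C(g)$. By \eqref{eq:symmetry} the same reasoning
applies to $(A,-C,-B)$, and $d_{-B}=d_B$.
\end{proof}

\section{When one set has measure one half} \label{section:half}

In this section the homomorphism is found. A set $H$ of measure $\tfrac12$ is
tested against two partners. One yields a large Fourier coefficient,
and the other yields many almost periods.

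\begin{proposition} \label{prop:half}
Let $0<\eps\le\tfrac1{1500}$ and $\mu(H)=\tfrac12$.
Suppose that for each $\tau\in[0,\tfrac12]$ there is a set $H_\tau$ of measure
$\tfrac12$ with $\scriptd'(H,H_\tau,\tau)\le\eps^2$.
Then there is a nonzero homomorphism $\phi:G\to\torus$ such that
\[ d_H(g)\le180\eps \quad\text{whenever}\quad \norm{\phi(g)}\le104\eps. \]
\end{proposition}

\begin{proof}
First take $\tau=\tfrac14$. The function $u=\one_H*\one_{H_\tau}$ has mean
$\tfrac14$, and $\norm{\one_{H_\tau}-\tfrac12}_{L^2}=\tfrac12$.
By the hypothesis and Parseval's identity,
\[ \tfrac18-2\eps^2\le 2\int_G(u-\tfrac14)_+\,d\mu
=\norm{u-\tfrac14}_{L^1}\le\norm{u-\tfrac14}_{L^2}
\le\tfrac12\max_{\phi\ne0}|\widehat{\one_H}(\phi)|. \]
Fix $\phi\ne0$ with $|\widehat{\one_H}(\phi)|\ge\tfrac14-4\eps^2\ge\tfrac6{25}$.
The Fourier coefficient of $\one_H-\one_{H+g}$ at $\phi$ has modulus
$2\sin(\pi\norm{\phi(g)})\,|\widehat{\one_H}(\phi)|$, and this is at most
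$\norm{\one_H-\one_{H+g}}_{L^1}=2d_H(g)$. Thus
\begin{equation} \label{eq:sine}
\sin(\pi\norm{\phi(g)})\le\tfrac{25}6\,d_H(g) \quad\text{for all } g\in G.
\end{equation}

Next take $\tau=\tfrac12-90\eps$, for which $\kappa(\tfrac12,\tfrac12,\tau)=90\eps$.
By Lemma~\ref{lemma:superlevel}, the set $W=S_{H,H_\tau}(\tau)$ satisfies
\[ \mu(W)\ge 1-2\tau-2\eps=178\eps. \]
If $x\in W$ then $\mu\big((H-x)\cap(-H_\tau)\big)>\tfrac12-90\eps$, that is,
$\mu\big((H-x)\symdif(-H_\tau)\big)<180\eps$. By the triangle inequality,
\begin{equation} \label{eq:differences}
d_H(x-y)<180\eps \quad\text{for all } x,y\in W.
\end{equation}
For such $x,y$, \eqref{eq:sine} gives
$\sin(\pi\norm{\phi(x)-\phi(y)})<750\eps\le\tfrac12$.
Since $\sin(\pi t)\ge3t$ on $[0,\tfrac16]$, the diameter of $\phi(W)$ is at most
$250\eps$. This is less than $\tfrac14$, so $\phi(W)$ lies in an arc of length $250\eps$.

Now let $\norm{\phi(g)}\le104\eps$. Both $W$ and $W+g$ lie in the preimage of
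one arc of length $354\eps<2\mu(W)$. They must therefore intersect.
Thus $g\in W-W$, and \eqref{eq:differences} applies.
\end{proof}

\section{From almost periods to Bohr sets} \label{section:bohr}

The first lemma of this section recognizes a rank one Bohr set from its almost
periods at a single scale. Its proof is an elementary instance of the coarea principle.

\begin{lemma} \label{lemma:arc}
Let $\phi:G\to\torus$ be a nonzero homomorphism, and let $0<w\le\tfrac12$.
Suppose that $E\subset G$ satisfies $d_E(g)\le\tfrac74w$ whenever $\norm{\phi(g)}\le w$.
Then for some $\theta\in\torus$,
\[ \mu\big(E\symdif\scriptb(\phi,\tfrac12\mu(E),\theta)\big)\le140w. \]
\end{lemma}

\begin{proof}
Let $f:\torus\to[0,1]$ be the density of the image of the measure
$\one_E\,d\mu$ under $\phi$, and define the Lipschitz function
\[ F(t)=w^{-1}\int_{t-w/2}^{t+w/2}f\,dm. \]
Then $F(\phi(x))$ is the average of $\one_E(x+g)$ over all $g$ with
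$\norm{\phi(g)}\le w/2$. Hence
\begin{equation} \label{eq:approx}
\norm{\one_E-F\circ\phi}_{L^1(G)}\le\tfrac72w.
\end{equation}
Choose $g$ with $\phi(g)=w$. The image of $\one_{E+g}\,d\mu$ has density
$f(\cdot-w)$, and passing to images does not increase $L^1$ distances. So
\begin{equation} \label{eq:variation}
\int_\torus|F'|\,dm = w^{-1}\norm{f-f(\cdot-w)}_{L^1(\torus)}
\le 2w^{-1}d_E(g)\le\tfrac72.
\end{equation}

Consider the closed sets $X=\{F\ge\tfrac{19}{20}\}$ and $Y=\{F\le\tfrac1{20}\}$.
We claim that some arc $I$, possibly empty or all of $\torus$,
contains $X$ and misses $Y$. This is clear if $X$ or $Y$ is empty.
Otherwise cut the circle at a point $y\in Y$, and let $I=[x,x']$ be the smallest
interval that contains $X$. If some $y'\in Y$ belonged to $I$, then
$y,x,y',x'$ would be in cyclic order. The variation of $F$ would be at least
$4\cdot\tfrac9{10}>\tfrac72$, contrary to \eqref{eq:variation}.

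On $E\symdif\phi^{-1}(I)$ one has $|\one_E-F\circ\phi|>\tfrac1{20}$.
By \eqref{eq:approx}, this set has measure at most $70w$.
In particular $|m(I)-\mu(E)|\le70w$, and it remains only to lengthen or shorten $I$
to a closed arc of length $\mu(E)$.
\end{proof}

The second lemma shows that two of the sets determine the third, including its center.

\begin{lemma} \label{lemma:third}
Suppose that $\kappa(A,B,C)\ge2\lambda>0$ and $\scriptd(A,B,C)\le\lambda^2$.
Let $\phi\ne0$, and let
\[ \scriptb_A=\scriptb(\phi,\tfrac a2,\theta_1),\qquad
\scriptb_B=\scriptb(\phi,\tfrac b2,\theta_2),\qquad
\scriptb_C=\scriptb(\phi,\tfrac c2,\theta_1+\theta_2). \]
If $\mu(A\symdif\scriptb_A)\le\lambda$ and $\mu(B\symdif\scriptb_B)\le\lambda$,
then $\mu(C\symdif\scriptb_C)\le17\lambda$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_C$, $u=\one_A*\one_B$, and $u_0=\one_{\scriptb_A}*\one_{\scriptb_B}$.
The positive and negative parts of $\one_A-\one_{\scriptb_A}$ each have integral
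at most $\lambda/2$, and the same is true for $B$. Hence $|u-u_0|\le\lambda$ everywhere.

Now $u_0(x)=\one_\astar*\one_\bstar(\phi(x)-\theta_1-\theta_2)$.
By \eqref{eq:model}, $u_0-\tau$ is nonnegative on $\scriptb_C$ and nonpositive
elsewhere, and $|u_0-\tau|\ge2\lambda$ outside the set
\[ N=\big\{x:\ \big|\tfrac12c-\norm{\phi(x)-\theta_1-\theta_2}\big|<2\lambda\big\}, \]
whose measure is at most $8\lambda$.
On $C\symdif\scriptb_C$, the function $(\one_{\scriptb_C}-\one_C)(u-\tau)$
is therefore at least $\lambda$ outside $N$, and at least $-\lambda$ inside $N$.
Since $\mu(\scriptb_C)=c$, \eqref{eq:positive} gives
$\scriptd(A,B,\scriptb_C)\ge0$. Consequently
\begin{align*}
\lambda^2\ge\scriptd(A,B,C)-\scriptd(A,B,\scriptb_C)
&=\int_G(\one_{\scriptb_C}-\one_C)(u-\tau)\,d\mu
\\
&\ge\lambda\big(\mu(C\symdif\scriptb_C)-8\lambda\big)-8\lambda^2.
\qedhere
\end{align*}
\end{proof}

\section{Proof of the stability theorem} \label{section:finish}

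It remains to pass from $B$ to a set of measure $\tfrac12$, and to carry the
almost periods of that set back to $B$ and $A$.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Set $\rho=\tfrac12\eta^2$. The hypotheses give $\eta\le1$ and
$\rho\le\kappa(A,B,C)\le\tfrac14$.
Assume for now that $\delta>0$, and put
\[ \sigma=\delta^{1/2},\qquad \eps=\sigma/\rho^2. \]
Then $\scriptd'(A,B,\tau_C)\le\scriptd(A,B,C)\le\sigma^2$,
and the upper bound on $\delta$ ensures that
\begin{equation} \label{eq:small}
\eps\le\rho/30000.
\end{equation}

\medskip\noindent
{\bf Step 1.} \textit{The homomorphism.}
Each of $b$ and $1-b$ is a sum of two of the numbers that define
$\kappa(a,b,\tau_C)$, so
\[ \kappa(\tfrac12,b,\tfrac b2)=\tfrac12\min(b,1-b)\ge\rho. \]
Corollary~\ref{cor:replace} provides a set $H$ with
\begin{equation} \label{eq:H}
\mu(H)=\tfrac12,\qquad \scriptd'(H,B,\tfrac b2)\le(\sigma/\rho)^2=(\rho\eps)^2.
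\end{equation}
Because $\scriptd'$ is symmetric in its two sets, the corollary can be applied again,
this time retaining $H$ and replacing $B$. For each $\tau\in[0,\tfrac12]$ it provides
$H_\tau$ of measure $\tfrac12$ with $\scriptd'(H,H_\tau,\tau)\le\eps^2$.
Let $\phi$ be the homomorphism given by Proposition~\ref{prop:half}.

\medskip\noindent
{\bf Step 2.} \textit{Almost periods of $A$ and $B$.}
Let $w=104\eps$ and $\norm{\phi(g)}\le w$, so that $d_H(g)\le180\eps$.
By \eqref{eq:H} and Lemma~\ref{lemma:superlevel}, the set $S=S_{H,B}(b/2)$ satisfies
\[ \scriptd(H,B,S)\le(\rho\eps)^2,\qquad \kappa(H,B,S)\ge\rho-\rho\eps. \]
Apply Lemma~\ref{lemma:transfer} to $(H,B,S)$ and then to $(B,A,C)$.
In both cases \eqref{eq:small} guarantees the condition on the margin. We obtain
\[ d_B(g)\le180\eps+2\rho\eps\le181\eps,\qquad
d_A(g)\le181\eps+2\sigma\le182\eps=\tfrac74w. \]

\medskip\noindent
{\bf Step 3.} \textit{The Bohr sets.}
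Let $\lambda=140w=14560\eps$. By Lemma~\ref{lemma:arc}, the sets $A$ and $B$ differ
by measure at most $\lambda$ from Bohr sets $\scriptb(\phi,\tfrac a2,\theta_1)$ and
$\scriptb(\phi,\tfrac b2,\theta_2)$, respectively.
Since $\sigma\le\lambda$, and $2\lambda\le\rho$ by \eqref{eq:small},
Lemma~\ref{lemma:third} shows that $C$ differs from
$\scriptb(\phi,\tfrac c2,\theta_1+\theta_2)$ by measure at most
\[ 17\lambda=990080\,\eta^{-4}\delta^{1/2}. \]
This proves the theorem for $\delta>0$.

\medskip
If $\delta=0$, we pass to a limit as in \cite[\S3]{tao}.
Apply the result just proved along a sequence $\delta_n\downarrow0$.
This gives compatibly centered triples of Bohr sets, with radii
$\tfrac a2,\tfrac b2,\tfrac c2$ and nonzero homomorphisms $\phi_n$,
that converge in measure to $(A,B,C)$.
Then $|\widehat{\one_A}(\phi_n)|\to\pi^{-1}\sin(\pi a)>0$, so by Parseval's identity
only finitely many distinct $\phi_n$ occur.
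Along a subsequence, $\phi_n$ is constant and the centers converge.
The limiting Bohr sets are parallel and compatibly centered,
and agree with $A,B,C$ up to null sets.
\end{proof}

\end{document}
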